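\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\Tee}{\mathbb{T}}

\begin{document}

\title[Discrete hypergroup algebras]
{Amenability and Haar weights for the algebras of discrete hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a discrete hypergroup with Haar weights $h$. We show that if $H$
is unimodular, in particular if it is commutative, then amenability of
$\ell^1(H)$ forces $h$ to be bounded. We show that the converse fails, even
for polynomial hypergroups. We also find all symmetric polynomial hypergroups
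with convergent recurrence coefficients whose algebras are amenable.
\end{abstract}

\maketitle

Let $H$ be a discrete hypergroup with identity $e$, and let $\ell^1(H)$ be its
convolution algebra. The Haar measure of $H$ gives the point $x$ the weight
\[
h(x)=\frac{1}{(\delta_{\bar x}*\delta_x)(e)}\geq 1,
\]
and $H$ is a group exactly when $h=1$. This article concerns the relation
between the size of $h$ and the amenability of $\ell^1(H)$.

By a theorem of B. E. Johnson \cite{johnsonM}, the algebra of an abelian group
is amenable. M. Skantharajah \cite{skantharajah} observed that this fails for
commutative hypergroups. R. Lasser \cite{lasser} proved that the algebra of a
polynomial hypergroup is not amenable if $h(n)\to\infty$, and that it is
amenable for the Chebyshev hypergroup, where $h\leq2$. M. Alaghmandan
\cite{alaghmandan} extended the first of these results to infinite discrete
commutative hypergroups with Reiter's property $(P_2)$: if $\ell^1(H)$ is
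amenable, then $h$ is bounded on some infinite subset. Particular families are
studied in \cite{alaghmandans,kahler,vujicic}. This work points to the
following question, which to our knowledge has remained open in both
directions.

\begin{question}\label{ques:main}
Let $H$ be a polynomial hypergroup, or a discrete commutative hypergroup with
$(P_2)$. Is $\ell^1(H)$ amenable if and only if $\sup_{x\in H}h(x)<\infty$?
\end{question}

\noindent We settle both directions. Amenability forces $h$ to be bounded on
all of $H$, and for this neither $(P_2)$ nor commutativity is needed:
unimodularity suffices (Section \ref{ssec:bounded}). The result therefore
applies also to fusion algebras and Hecke algebras (Section
\ref{ssec:consequences}). The converse is false. We construct a polynomial
hypergroup with $(P_2)$ and bounded Haar weights whose algebra is not amenable
(Section \ref{ssec:example}). For symmetric polynomial hypergroups with
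convergent recurrence coefficients, a class which contains this example, we
find the condition which is equivalent to amenability (Section
\ref{ssec:convergent}).

The method has a parallel in the work of A. Azimifard, E. Samei and N. Spronk
\cite[Thms.\ 1.6 and 1.7]{azimifardss} on centres of group algebras of compact
groups. They take a weak* limit of an approximate diagonal, which is a finite
measure, and integrate normalised characters of large degree against it. The
orthogonality relations prescribe the integrals, and the decay of the
characters contradicts them by dominated convergence. For us the limit is a
finitely additive measure, and the part of a normalised character of degree
$d$ is played by a point mass $\delta_z$ with $h(z)=d^2$. No pointwise decay is
available in this generality. We use instead that a finite measure has little
weight on all but finitely many scales of the structure constants. In our
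example we build in a decaying character, and the final step then mirrors
their argument.

\subsection{Amenability}\label{ssec:amen}
By \cite{johnson1}, a Banach algebra $\mathcal A$ with unit $1$ is {\it
amenable} exactly when there is a bounded net $(d_i)$ in the projective tensor
product $\mathcal A\widehat\otimes\mathcal A$ for which
\[
\operatorname{mult}(d_i)\to1\quad\text{and}\quad
(a\otimes1)d_i-d_i(1\otimes a)\to0\qquad(a\in\mathcal A),
\]
where $\operatorname{mult}(a\otimes b)=ab$. Such a net is a {\it bounded
approximate diagonal}. When $\mathcal A=\ell^1(H)$ we write
\[
d_i=\sum_{p,q\in H}d_i(p,q)\,\delta_p\otimes\delta_q,\qquad
\sum_{p,q\in H}|d_i(p,q)|\leq M,
\]
where necessarily $M\geq1$. All limits in $i$ are taken along one fixed
ultrafilter which refines the order filter.

\subsection{Discrete hypergroups}
A {\it discrete hypergroup} is a set $H$ with a point $e$, an involution
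$x\mapsto\bar x$, and a Banach algebra product $*$ on $\ell^1(H)$ with unit
$\delta_e$, such that

{\bf (i)} each $\delta_x*\delta_y$ is a finitely supported probability measure;

{\bf (ii)} $(\delta_x*\delta_y)(z)=(\delta_{\bar y}*\delta_{\bar x})(\bar z)$; and

{\bf (iii)} $(\delta_x*\delta_y)(e)>0$ if and only if $y=\bar x$.

\noindent See \cite{bloomh}. The map $a\mapsto a/h$ identifies $\ell^1(H)$
isometrically with the hypergroup algebra $\mathrm L^1(H,h)$. We call $H$ {\it
unimodular} if $h(\bar x)=h(x)$ for all $x$. Commutative hypergroups are
unimodular. For these, $(P_2)$ is equivalent to having the trivial character in
the support of the Plancherel measure.

\section{Unimodular hypergroups}

\subsection{Notation}
Throughout this section $H$ is a unimodular discrete hypergroup. Put
$\tau(a)=a(e)$. Axiom (iii) and unimodularity give, for $a,b\in\ell^1(H)$, the
orthogonality relations
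\begin{equation}\label{eq:orth}
a(z)=h(z)\,\tau(\delta_{\bar z}*a),\qquad \tau(a*b)=\tau(b*a).
\end{equation}
In particular
$(\delta_x*\delta_u)(z)=h(z)(\delta_{\bar z}*\delta_x)(\bar u)/h(u)$. For fixed
$x$ and $z$ this vanishes for all but finitely many $u$, so left convolution by
$\delta_x$ preserves pointwise convergence.

The {\it kernel} of a bounded operator $T$ on $\ell^1(H)$ is
\[
T(v,u)=\frac{(T\delta_u)(v)}{h(v)}=\tau(\delta_{\bar v}*T\delta_u).
\]
Kernels multiply by the rule $(ST)(v,u)=\sum_wS(v,w)T(w,u)h(w)$. We write
$S\leq T$ for the entrywise order, and we put
\[
\col_T(u)=\sum_v|T(v,u)|h(v)=\norm{T\delta_u}_1,\qquad
\row_T(v)=\sum_u|T(v,u)|h(u).
\]
For $U\subset H$, the symbol $1_U$ denotes both the indicator function and the
operator of multiplication by it.

Let $R_xa=a*\delta_x$. Then $R_x(v,u)=\tau(\delta_{\bar v}*\delta_u*\delta_x)$.
On permuting the three factors cyclically and using (\ref{eq:orth}), we find
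\begin{equation}\label{eq:stoch}
\col_{R_x}=\row_{R_x}=1,\qquad 0\leq R_x(v,u)\leq\frac1{h(x)}.
\end{equation}

\subsection{Averaging against an approximate diagonal}
Suppose that $\ell^1(H)$ is amenable, with $(d_i)$ and $M$ as in Section
\ref{ssec:amen}. For a bounded operator $T$ on $\ell^1(H)$ and
$f\in\ell^\infty(H)$ we define
\begin{align*}
E(T)(z)&=\lim_i\sum_{p,q}d_i(p,q)\,(\delta_p*T\delta_q)(z),\\
\nu(f)&=\lim_i\sum_{p,q}|d_i(p,q)|\bigl(f(p)+f(q)\bigr).
\end{align*}
Thus $\nu$ is a positive functional with $\nu(1)\leq2M$. We write $\nu(U)$ for
$\nu(1_U)$. Averaging operators in this way is a standard device; see
\cite{bunce}, for example.

\begin{lemma}\label{lem:average}
{\bf (i)} $\norm{E(T)}_1\leq\nu(\col_T)$ and $\norm{E(T)}_1\leq M\sup\col_T$.

{\bf (ii)} $E(I)=\delta_e$, and $E(TR_x)=\delta_x*E(T)$ for $x\in H$.

{\bf (iii)} For $z\in H$ we have
\[
|E(T)(z)|\leq Mh(z)\sup_{v,u}|T(v,u)|\quad\text{and}\quad
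|E(T)(z)|\leq M\sup\row_T.
\]
\end{lemma}

\begin{proof}
{\bf (i)} This holds because $\norm{\delta_p*T\delta_q}_1\leq\col_T(q)$.

{\bf (ii)} The first equality holds because
$\operatorname{mult}(d_i)\to\delta_e$. For the second, apply the bounded map
$a\otimes b\mapsto a*Tb$ to
$(\delta_x\otimes\delta_e)d_i-d_i(\delta_e\otimes\delta_x)\to0$.

{\bf (iii)} For any $S$ we have $\tau(\delta_p*S\delta_q)=S(\bar p,q)$, so
$|\tau(E(S))|\leq M\sup|S(v,u)|$. By (\ref{eq:orth}) and (ii),
\[
E(T)(z)=h(z)\,\tau\bigl(E(TR_{\bar z})\bigr).
\]
By (\ref{eq:stoch}), each entry of $TR_{\bar z}$ is bounded in modulus both by
$\sup|T(v,u)|$ and by $\sup\row_T/h(z)$.
\end{proof}

\subsection{Boundedness of the Haar weights}\label{ssec:bounded}

\begin{theorem}\label{theo:bounded}
If $H$ is a unimodular discrete hypergroup and $\ell^1(H)$ is amenable, then
$\sup_{z\in H}h(z)<\infty$.
\end{theorem}

\begin{proof}
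Let $\eta=1/(24M^2)$. For $0<s<t\leq1$, let $R_x^{s,t}$ be the operator whose
kernel keeps those entries of $R_x$ which lie in $(s,t]$ and is zero elsewhere.
Put
\[
g_{s,t}(x,u)=\col_{R_x^{s,t}}(u)+\row_{R_x^{s,t}}(u),\qquad
G(s,t)=\nu\Bigl(x\mapsto\nu\bigl(g_{s,t}(x,\cdot)\bigr)\Bigr).
\]
We have $0\leq g_{s,t}\leq2$, so $G(s,1)$ increases to a finite limit as $s$
decreases to $0$. Also $G(s,t)=G(s,1)-G(t,1)$ for $t<1$. Hence we may fix
$t\in(0,1)$ such that
\begin{equation}\label{eq:scale}
G(s,t)\leq\eta^3\quad\text{for all }s\in(0,t).
\end{equation}
We will show that $h\leq2M/t^2$. Fix $z\in H$ and let $s=\eta/h(z)$. If
$s\geq t$, then $h(z)\leq\eta/t$ and we are done. So suppose that $s<t$, and
write $g=g_{s,t}$.

{\it Step 1: $z$ occurs in a product of two typical points.} Let
\[
X=\{x\in H:\nu(g(x,\cdot))\leq\eta^2\}.
\]
By (\ref{eq:scale}), $\nu(H\setminus X)\leq\eta$. By Lemma \ref{lem:average}
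(i) and (ii),
\[
E(1_XR_z)=\delta_z-\delta_z*E(1_{H\setminus X}),\qquad
\norm{E(1_{H\setminus X})}_1\leq\eta,
\]
so $|E(1_XR_z)(z)|\geq1-\eta$. On the other hand,
\[
E(1_XR_z)(z)=\lim_i\sum_{p,q}d_i(p,q)\sum_{w\in X}
(\delta_q*\delta_z)(w)\,(\delta_p*\delta_w)(z).
\]
The inner sum lies in $[0,1]$, so the terms with $p\notin X$ contribute at most
$\eta$ in modulus to the limit. The other terms contribute at most
$M\sup_{x,w\in X}(\delta_x*\delta_w)(z)$. Since $1-2\eta>1/2$, there are
$x,w\in X$ with $(\delta_x*\delta_w)(z)\geq1/(2M)$. Consequently
\begin{equation}\label{eq:dom}
R_z\leq2M\,R_wR_x.
\end{equation}

{\it Step 2: a lower bound.} Let
\[
U=\{u\in H:g(x,u)\leq\eta\text{ and }g(w,u)\leq\eta\},\qquad T=1_UR_z1_U.
\]
Since $x,w\in X$, we have $\nu(H\setminus U)\leq2\eta$. Now
\[
E(T)=\delta_z-\delta_z*E(1_{H\setminus U})-E(1_UR_z1_{H\setminus U}),
\]
and by Lemma \ref{lem:average} (i) each of the last two terms has norm at most
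$2\eta$. Thus
\begin{equation}\label{eq:lower}
|E(T)(z)|\geq1-4\eta.
\end{equation}

{\it Step 3: an upper bound.} For $y=x,w$ write
$R_y=R_y^++R_y^{s,t}+R_y^-$, where $R_y^+$ keeps the entries greater than $t$
and $R_y^-$ keeps those which are at most $s$. By (\ref{eq:dom}),
\[
T\leq2M\Bigl(R_w^+R_x^++1_UR_w^{s,t}R_x+R_wR_x^{s,t}1_U
+(R_w^-R_x+R_wR_x^-)\Bigr).
\]
So we may split the kernel of $T$, entry by entry, as $T=T_1+T_2+T_3+T_4$,
where $T_j\geq0$ is dominated by $2M$ times the $j$th of these four terms.

Each column of $R_x^+$ or $R_w^+$ is supported on a set of Haar measure at most
$1/t$, and such a set has at most $1/t$ points. Hence each column of $T_1$ is
supported on a set of Haar measure at most $1/t^2$. Since
$T_1\leq R_z$, the entries of $T_1$ are at most $1/h(z)$. Using also
(\ref{eq:stoch}) and the definition of $U$, we obtain
\[
\col_{T_1}\leq\frac1{t^2h(z)},\quad
\row_{T_2}\leq2M\eta,\quad
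\col_{T_3}\leq2M\eta,\quad
T_4(v,u)\leq4Ms.
\]
We apply Lemma \ref{lem:average} (i) to $T_1$ and $T_3$, and Lemma
\ref{lem:average} (iii) to $T_2$ and $T_4$. As $sh(z)=\eta$, this gives
\[
|E(T)(z)|\leq\frac M{t^2h(z)}+8M^2\eta.
\]
Since $4\eta+8M^2\eta\leq1/2$, comparison with (\ref{eq:lower}) shows that
$h(z)\leq2M/t^2$.
\end{proof}

Note that the bound depends on $t$ as well as on $M$. This cannot be avoided.
On $\{e,x\}$ let $\delta_x*\delta_x=r\delta_e+(1-r)\delta_x$, where $0<r\leq1$.
Then $h(x)=1/r$, while the diagonal has norm $(r^2-2r+5)/(1+r)^2<5$.

\subsection{Fusion algebras and Hecke algebras}\label{ssec:consequences}

\begin{corollary}
{\bf (i)} Let $\mathbb C[I]$ be a fusion algebra with dimension function $d$,
in the sense of \cite{hiaii}. If its completion in the norm
$\sum_{\xi\in I}|a_\xi|d(\xi)$ is amenable, then $d$ is bounded on $I$.

{\bf (ii)} Let $G$ be a unimodular locally compact group and $K$ a compact open
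subgroup. If the algebra $\mathrm L^1(K\backslash G/K)$ of bi-invariant
integrable functions is amenable, then $G$ has a compact open normal subgroup.
\end{corollary}

\begin{proof}
{\bf (i)} The elements $\xi/d(\xi)$ form a unimodular hypergroup with $h=d^2$.

{\bf (ii)} The normalised indicator functions of the double cosets form a
unimodular hypergroup with $h(KgK)=[K:K\cap gKg^{-1}]$. These indices are
bounded, by Theorem \ref{theo:bounded}. The theorem of Schlichting and
Bergman--Lenstra \cite{bergmanl} says that a subgroup with this property is
commensurable with a normal subgroup. The closure of that normal subgroup is
compact and open.
\end{proof}

\section{Some polynomial hypergroups}

\subsection{Preliminaries and notation}\label{ssec:prelim}
Given a sequence $(\eps_n)_{n\geq1}$ in $(-1,1)$, define polynomials by
$P_0=1$, $P_1(x)=x$ and
\begin{equation}\label{eq:rec}
2xP_n=(1+\eps_n)P_{n+1}+(1-\eps_n)P_{n-1}\qquad(n\geq1).
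\end{equation}
Then $P_n(1)=1$. Suppose that each product $P_nP_m$ is a non-negative
combination of the $P_k$. Then the identification of $\delta_n$ with $P_n$
makes $H=\{0,1,2,\dots\}$ a commutative hypergroup. These are the {\it
symmetric polynomial hypergroups} \cite{bloomh}. The choice $\eps_n=0$ gives
the Chebyshev polynomials $T_n(\cos\theta)=\cos n\theta$.

Let $\lambda$ be normalised Lebesgue measure on the circle $\Tee$, and let
$[f]_j$ denote the $j$th Fourier coefficient of a function $f$ on $\Tee$.
Define $Q_0=1$ and
\begin{equation}\label{eq:szego}
Q_n(z)=Q_{n-1}(z)+\eps_nz^nQ_{n-1}(1/z),\qquad
\kappa_n=\prod_{j\leq n}(1-\eps_j^2).
\end{equation}
The $Q_n$ have real coefficients, $[Q_n]_0=1$, and $[Q_n]_n=\eps_n$ for
$n\geq1$. Also
\[
Q_n(1)=\prod_{j\leq n}(1+\eps_j),\qquad
Q_n(-1)=\prod_{j\leq n}\bigl(1+(-1)^j\eps_j\bigr).
\]
They are the reversed monic orthogonal polynomials of the probability measure
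$\mu$ on $\Tee$ whose Verblunsky coefficients are $-\eps_1,-\eps_2,\dots$; this
measure is invariant under complex conjugation. We use three classical facts,
for which see \cite[Chs.\ 1, 2 and 5]{simon}.

\smallskip
{\bf (S1)} $Q_n$ has no zeros in the closed unit disc, and is orthogonal to
$z,\dots,z^n$ in $\mathrm L^2(\mu)$. If $\eps_n=0$ for $n>N$, then
$\mu=\kappa_N|Q_N|^{-2}\lambda$.

{\bf (S2)} (Szeg\H o) If $\sum\eps_n^2<\infty$, then $Q_n\to Q_\infty$ and
$z^nQ_n(1/z)\to0$ locally uniformly in the open disc. Here $1/Q_\infty$ lies in
the Hardy space $\mathrm H^2$, and the absolutely continuous part of $\mu$ is
$\kappa|Q_\infty|^{-2}\lambda$, where $\kappa=\lim\kappa_n>0$.

{\bf (S3)} (Baxter) $\sum|\eps_n|<\infty$ if and only if $\mu=w\lambda$ for a
strictly positive function $w$ with absolutely convergent Fourier series.
\smallskip

The link with (\ref{eq:rec}) is also classical; compare \cite{delsarteg}. Put
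$F_n=e^{-in\theta}Q_n(e^{2i\theta})$. Then (\ref{eq:szego}) reads
$F_n=e^{-i\theta}F_{n-1}+\eps_ne^{i\theta}\overline{F_{n-1}}$. On eliminating
$\operatorname{Im}F_n$ from two consecutive steps we see that
$\operatorname{Re}F_n/Q_n(1)$ satisfies (\ref{eq:rec}) with $x=\cos\theta$.
Hence
\begin{equation}\label{eq:link}
P_n(\cos\theta)=\frac{\operatorname{Re}F_n}{Q_n(1)}
=\frac1{Q_n(1)}\sum_{l=0}^n[Q_n]_l\cos(n-2l)\theta.
\end{equation}
By (S1), the $P_n$ are orthogonal for the even probability measure $\varpi$ on
$[-1,1]$ which has $\int T_{2j}\,d\varpi=\int z^j\,d\mu$ for $j\geq0$. We write
$\omega$ for the arcsine law, which corresponds to $\mu=\lambda$. For a
hypergroup, $\varpi$ is the Plancherel measure and
$1/h(n)=\int P_n^2\,d\varpi$. By (\ref{eq:rec}),
\begin{equation}\label{eq:haar}
h(n)=\frac{2\,Q_n(1)^2}{(1+\eps_n)\kappa_n}\qquad(n\geq1).
\end{equation}

\begin{lemma}\label{lem:nevai}
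Suppose that $(\eps_n)$ defines a hypergroup and that $\eps_n\to0$.

{\bf (i)} For each polynomial $f$ we have
$h(k)\int fP_k^2\,d\varpi\to\int f\,d\omega$ as $k\to\infty$.

{\bf (ii)} Each $P_n$ is a convex combination of $T_0,\dots,T_n$. Hence
$|P_n|\leq1$ on $[-1,1]$, and $Q_n(1)\geq1$.
\end{lemma}

\begin{proof}
Let $f=\sum_jf_jT_j$. By (\ref{eq:rec}), as $k\to\infty$ the coefficient of
$P_{k+j}$ in $fP_k$ tends to its value in the Chebyshev case, which is $f_0$
for $j=0$ and $f_{|j|}/2$ otherwise. The case $j=0$ is (i). Taking $f=P_n$
shows that its Chebyshev coefficients are non-negative, and their sum is
$P_n(1)=1$. By (\ref{eq:link}), the coefficient of $T_{n+1}$ in $P_{n+1}$ is
$1/Q_n(1)$.
\end{proof}

\subsection{Triple products}
The usual criteria for non-negative linearisation, such as that of R. Szwarc
\cite{szwarc}, ask for monotone coefficients. Our example has to oscillate, so
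we estimate the linearisation coefficients directly.

Suppose that $\eps_n=0$ for $n>N$. The integral $\int P_nP_mP_k\,d\varpi$
vanishes, by parity or by degree, unless
\[
n=b+c,\qquad m=a+c,\qquad k=a+b
\]
for some integers $a,b,c\geq0$. In that case (\ref{eq:link}) and (S1) show that
it is a positive multiple of
\begin{equation}\label{eq:theta}
\begin{split}
\Theta(a,b,c)={}&\left[\frac{\overline{Q_n}Q_mQ_k}{|Q_N|^2}\right]_a
+\left[\frac{Q_n\overline{Q_m}Q_k}{|Q_N|^2}\right]_b\\
&+\left[\frac{Q_nQ_m\overline{Q_k}}{|Q_N|^2}\right]_c
+\left[\frac{Q_nQ_mQ_k}{|Q_N|^2}\right]_{a+b+c}.
\end{split}
\end{equation}
This is a symmetric function of $a,b,c$. If $b,c>N$, then $Q_n=Q_m=Q_k=Q_N$.
As $1/\overline{Q_N}$ has no positive frequencies, we then have
\begin{equation}\label{eq:far}
\Theta(a,b,c)=[Q_N]_a\qquad(b,c>N).
\end{equation}
In particular $\Theta(a,b,c)=0$ when $\min(a,b,c)>N$.

\begin{lemma}\label{lem:firstorder}
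There is an absolute constant $C_0$ with the following property. Let
$0\leq R<N$, and suppose that $\eps_n=0$ for $n>N$ and
$\sum_{j>R}|\eps_j|\leq1/8$. On $\Tee$ put
\[
Q=Q_R,\qquad B_n=\sum_{R<j\leq n}\eps_jz^j,\qquad \beta=\max_n|B_n|.
\]
Then $|Q_n/Q-1|\leq3\beta\leq3/8$ for $n\geq R$, and for $a,b,c>R$ we have
\[
\Bigl|\Theta(a,b,c)-\sum_{l=0}^R[Q]_l
\bigl(\eps_{a+l}+\eps_{b+l}+\eps_{c+l}-\eps_{a+b+c-l}\bigr)\Bigr|
\leq C_0\int_\Tee|Q|\beta^2\,d\lambda.
\]
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ denotes a pointwise bound on $\Tee$ with an absolute
constant. By (\ref{eq:szego}), $Q_n=A_nQ+D_n\overline Q$ for $n\geq R$, where
$A_R=1$, $D_R=0$ and
\[
A_n=A_{n-1}+\eps_nz^n\overline{D_{n-1}},\qquad
D_n=D_{n-1}+\eps_nz^n\overline{A_{n-1}}.
\]
By induction $A_n$ and $D_n$ are polynomials of degree at most $n$, and
$|A_n|^2-|D_n|^2=\kappa_n/\kappa_R$. Substituting the first recursion in the
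second gives
\[
D_n-B_n=\sum_{R<j\leq n}\eps_jz^{-j}D_{j-1}(B_n-B_j).
\]
Let $D=\max_n|D_n|$. Then $|D_n-B_n|\leq\beta D/4$. Since $\beta\leq1/8$, it
follows that
\[
D\leq2\beta,\qquad|D_n-B_n|\leq\beta^2,\qquad|A_n-1|\leq D/8\leq\beta.
\]
Thus $\rho_n=Q_n/Q-1=A_n-1+D_n\overline Q/Q$ satisfies $|\rho_n|\leq3\beta$.

Let $\mathcal N$ be the algebra of continuous functions on $\Tee$ with no
positive frequencies. By (S1) it contains $1/\overline Q$ and each
$\overline{\rho_n}$. The identity
\[
A_n-1=\frac{\kappa_n}{\kappa_R}-\overline{A_n}+|D_n|^2-|A_n-1|^2
\]
shows that
\[
\rho_n\in B_n\overline Q/Q+\mathcal N+O(\beta^2).
\]
Now let $a,b,c>R$, so that $n,m,k>R$. Expanding to first order, we find
\begin{align*}
\frac{\overline{Q_n}Q_mQ_k}{|Q_N|^2}
&=Q\,\frac{(1+\overline{\rho_n})(1+\rho_m)(1+\rho_k)}{|1+\rho_N|^2}\\
&\in\overline Q\,(B_m+B_k-B_N)+Q\mathcal N+O(|Q|\beta^2),
\end{align*}
and in the same way
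\[
\frac{Q_nQ_mQ_k}{|Q_N|^2}\in
Q\,(B_n+B_m+B_k-B_N)+Q^2\mathcal N+O(|Q|\beta^2).
\]
Consider the $a$th coefficient of the first function. Functions in
$Q\mathcal N$ have no frequencies above $R$. Since $m,k>a+R$, each of
$\overline QB_m$, $\overline QB_k$ and $\overline QB_N$ has $a$th coefficient
$\sum_l[Q]_l\,\eps_{a+l}$. This accounts for the first term of
(\ref{eq:theta}), and by symmetry for the second and third.

Consider next the coefficient of the second function at $a+b+c$. This index
exceeds each of $2R$, $n+R$, $m+R$ and $k+R$. So, apart from the error term,
only $-QB_N$ contributes, and it contributes $-\sum_l[Q]_l\,\eps_{a+b+c-l}$.
\end{proof}

\subsection{A non-amenable example with bounded weights}\label{ssec:example}
We will drive $Q_n(-1)$ to zero with blocks of alternating coefficients. A
small positive constant added to each block keeps the linearisation
coefficients non-negative. The constant needed is proportional to the current
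value of $Q_n(-1)$, so the total effect on $Q_n(1)$ is finite.

Call a finite sequence $(\eps_1,\dots,\eps_R)$ {\it good} if, when it is
extended by zeros,
\[
\inf\{\Theta(a,b,c):\min(a,b,c)\leq R\}>0.
\]
By (\ref{eq:far}), a good sequence defines a hypergroup and its polynomial
$Q_R$ has non-negative coefficients. The empty sequence is good. Let
$\Lambda=e^{160}$, and fix $\gamma\in(0,1/88]$ such that
\[
4C_0\gamma(100\Lambda+1)\leq1.
\]

\begin{lemma}\label{lem:extend}
Let $(\eps_1,\dots,\eps_R)$ be good, with $Q_R(1)\leq\Lambda$ and
$\xi=Q_R(-1)\leq1$. Put $\sigma=10\gamma\xi$ and
\[
\eps_j=\frac\sigma N-(-1)^j\gamma\,\frac{N-j}{N^2}\qquad(R<j\leq N).
\]
Then for all sufficiently large $N$ the sequence $(\eps_1,\dots,\eps_N)$ is
good, and

{\bf (i)} $\sum_{R<j\leq N}\eps_j^2\leq\sigma$;

{\bf (ii)} $Q_n(1)\leq e^{2\sigma}Q_R(1)$ and $Q_n(-1)\leq2\xi$ for
$R\leq n\leq N$; and

{\bf (iii)} $Q_N(-1)\leq e^{-\gamma/4}\xi$.
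\end{lemma}

\begin{proof}
Note that $\xi>0$. Below, $o(1)$ refers to $N\to\infty$, with the initial
sequence fixed, uniformly in all other indices. We have
$\sum_{j>R}\eps_j^2=o(1)$ and $\sum_{j>R}(-1)^j\eps_j=-\gamma/2+o(1)$. The
partial sums of the new $\eps_j$ are at most $\sigma+o(1)$, and those of the
new $(-1)^j\eps_j$ are at most $o(1)$. Since $1+y\leq e^y$, we obtain (i), (ii)
and (iii).

We have $\sum_{j>R}|\eps_j|\leq\sigma+\gamma\leq1/8$, so Lemma
\ref{lem:firstorder} applies, and we use its notation. Summation by parts gives
\[
\beta(z)\leq\sigma\phi(z)+\gamma\phi(-z),\qquad\text{where}\quad
\phi(z)=\min\Bigl\{1,\frac2{N|1-z|}\Bigr\}.
\]
Now $\int\phi^2\,d\lambda\leq2/N$, and $N\phi^2\to0$ uniformly outside each
neighbourhood of $1$. Therefore
\begin{equation}\label{eq:beta}
\int_\Tee\beta\,d\lambda=o(1),\qquad
N\int_\Tee|Q|\beta^2\,d\lambda\leq4(\Lambda\sigma^2+\xi\gamma^2)+o(1).
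\end{equation}
By symmetry we may suppose that $a=\min(a,b,c)$.

Suppose first that $a\leq R$. In passing from the old sequence to the new one,
each polynomial in (\ref{eq:theta}) is multiplied by a factor within $3\beta$
of $1$. The functions in (\ref{eq:theta}) for the old sequence are uniformly
bounded. So $\Theta(a,b,c)$ changes by $o(1)$, and for large $N$ it stays
bounded away from zero.

Suppose next that $R<a\leq N$. For $j>R$ write $\eps_j=\eps_j'+\eps_j''$, where
\[
\eps_j'=\frac\sigma N\,1_{\{j\leq N\}},\qquad
\eps_j''=-(-1)^j\gamma\,\frac{\max(N-j,0)}{N^2}.
\]
The sequence $(\eps_j')$ is non-negative and non-increasing. For
$0\leq l\leq R$ we have $b+l\leq a+b+c-l$, and so
$\eps'_{b+l}\geq\eps'_{a+b+c-l}$. Also $[Q]_l\geq0$ and $[Q]_0=1$. Hence the
$\eps'_j$ contribute at least $\eps'_a=\sigma/N$ to the sum in Lemma
\ref{lem:firstorder}.

For $0\leq l\leq R$ we have
$|\eps''_{j\pm l}-(-1)^l\eps''_j|\leq\gamma R/N^2$, and
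$\sum_l(-1)^l[Q]_l=\xi$. Hence the $\eps''_j$ contribute at most
$(4\gamma\xi+o(1))/N$ in modulus. With (\ref{eq:beta}) and our choice of
$\gamma$, this gives
\begin{align*}
N\,\Theta(a,b,c)&\geq\sigma-4\gamma\xi-4C_0(\Lambda\sigma^2+\xi\gamma^2)-o(1)\\
&\geq\gamma\xi\bigl(6-4C_0\gamma(100\Lambda+1)\bigr)-o(1)
\geq5\gamma\xi-o(1).
\end{align*}
So the new sequence is good when $N$ is large.
\end{proof}

\begin{theorem}\label{theo:example}
There is a symmetric polynomial hypergroup $H$, with $\eps_n\to0$, which has
bounded Haar weights and property $(P_2)$, and for which $\ell^1(H)$ is not
amenable.
\end{theorem}

\begin{proof}
Start with the empty sequence and apply Lemma \ref{lem:extend} repeatedly. Let
$\xi_r$ and $\sigma_r$ be the parameters at stage $r=0,1,2,\dots$. By part
(iii) of the lemma, $\xi_r\leq e^{-r\gamma/4}$, and so
\[
\sum_r\sigma_r\leq\frac{10\gamma}{1-e^{-\gamma/4}}\leq80.
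\]
By part (ii), $Q_n(1)\leq e^{160}=\Lambda$ at every stage, so the construction
can always be continued. We obtain an infinite sequence $(\eps_n)$ for which
\[
|\eps_n|\leq\frac18,\qquad\sum_n\eps_n^2\leq80,\qquad
Q_n(1)\leq\Lambda,\qquad Q_n(-1)\to0.
\]
The expansion of $P_nP_m$ depends only on finitely many $\eps_j$, so it agrees
with the expansion for a good initial segment. Thus $(\eps_n)$ defines a
hypergroup $H$. By (\ref{eq:haar}), $h$ is bounded. By Lemma \ref{lem:nevai}
(i), $\varpi$ has support $[-1,1]$. This contains the point $1$, which
corresponds to the trivial character, so $H$ has $(P_2)$. By (\ref{eq:link})
and Lemma \ref{lem:nevai} (ii),
\begin{equation}\label{eq:decay}
|P_n(0)|\leq\frac{Q_n(-1)}{Q_n(1)}\longrightarrow0.
\end{equation}

For $f\in\ell^1(H)$ put $\hat f=\sum_nf(n)P_n$. By Lemma \ref{lem:nevai} (ii),
$f\mapsto\hat f$ is a contractive homomorphism into $\mathcal C[-1,1]$. Suppose
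that $(d_i)$ is a bounded approximate diagonal, and let
\[
f_i=\sum_{j,k}d_i(j,k)P_j(0)\,\delta_k.
\]
This is a bounded net with $\hat f_i(0)\to1$. Since $P_1(0)=0$, we also have
$\delta_1*f_i\to0$. Let $f\in\ell^1(H)$ be the pointwise limit of $(f_i)$. Then
$\delta_1*f=0$, and by (\ref{eq:decay}) we have $\hat f(0)=1$. So the
continuous function $\hat f$ satisfies $x\hat f(x)=0$ on $[-1,1]$ and
$\hat f(0)=1$, which is impossible.
\end{proof}

That a decaying character can obstruct amenability is known; see
\cite{filbirls} as well as \cite{azimifardss}. What is new in Theorem
\ref{theo:example} is that such a character, at a non-isolated point of the
spectrum, can occur together with bounded weights and non-negative
linearisation.

\subsection{Convergent recurrence coefficients}\label{ssec:convergent}
Let $W$ be the algebra of the Chebyshev hypergroup, that is, the algebra of
series $\sum f_jT_j$ with norm $\sum|f_j|$. It is amenable by \cite{lasser},
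where sufficient conditions for amenability of other polynomial hypergroup
algebras are also given. The main point of the next result is the necessity of
(ii).

\begin{theorem}\label{theo:convergent}
Let $H$ be a symmetric polynomial hypergroup for which $(\eps_n)$ converges.
Then the following are equivalent:

{\bf (i)} $\ell^1(H)$ is amenable;

{\bf (ii)} $\sum_n|\eps_n|<\infty$; and

{\bf (iii)} the norms of $\ell^1(H)$ and $W$ are equivalent on polynomials.
\end{theorem}

\begin{proof}
{\bf (i)} $\Rightarrow$ {\bf (ii)}. By Theorem \ref{theo:bounded}, $h$ is
bounded. Since $h\geq1$ and $h(n+1)/h(n)=(1+\eps_n)/(1-\eps_{n+1})$, the limit
of $(\eps_n)$ is $0$. By Lemma \ref{lem:nevai} (ii), $Q_n(1)\geq1$. So
(\ref{eq:haar}) shows that $Q_n(1)$ is bounded above and that $\kappa_n$ is
bounded away from $0$. Thus $\sum\eps_n^2<\infty$, and (S2) applies.

For $l<n/2$, the coefficient of $T_{n-2l}$ in $Q_n(1)P_n$ is
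$[Q_n]_l+[Q_n]_{n-l}$, by (\ref{eq:link}). These numbers are non-negative and
their sum is at most $Q_n(1)$. By (S2) they tend, for fixed $l$, to the $l$th
Taylor coefficient of $Q_\infty$. Hence $Q_\infty$ has an absolutely convergent
Taylor series.

Next we show that $\varpi\leq M\omega$. Let $(d_i)$ be an approximate diagonal
bounded by $M$, and let $d(j,k)=\lim_id_i(j,k)$. Then $d$ is summable and
$(\delta_1\otimes\delta_0)d=d(\delta_0\otimes\delta_1)$. So the continuous
function $\sum d(j,k)P_j(x)P_k(y)$ on $[-1,1]^2$ vanishes wherever $x\neq y$,
and hence everywhere. By orthogonality, $d=0$.

Let $f$ be a real polynomial. Since $\operatorname{mult}(d_i)\to\delta_0$,
\[
\int f^2\,d\varpi=\lim_i\sum_{j,k}d_i(j,k)\int f^2P_jP_k\,d\varpi.
\]
Only terms with $|j-k|\leq2\deg f$ occur. For any $L$, finitely many of these
have $\min(j,k)\leq L$, and they vanish in the limit because $d=0$. The
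Cauchy--Schwarz inequality, Lemma \ref{lem:nevai} (i) and $h\geq1$ now give
\[
\int f^2\,d\varpi\leq M\limsup_k\int f^2P_k^2\,d\varpi\leq M\int f^2\,d\omega.
\]
By the Weierstrass theorem $\varpi\leq M\omega$, which means that
$\mu\leq M\lambda$.

It follows from (S2) that $\mu=\kappa|Q_\infty|^{-2}\lambda$ and that
$|Q_\infty|^2\geq\kappa/M$ on $\Tee$. By Wiener's lemma, the density of $\mu$
is a strictly positive function with absolutely convergent Fourier series. So
(S3) gives (ii).

{\bf (ii)} $\Rightarrow$ {\bf (iii)}. By Lemma \ref{lem:nevai} (ii),
$\norm{P_n}_W=1$. So it suffices to bound $\norm{T_j}_{\ell^1(H)}$ uniformly in
$j$. By (S3), $\mu=w\lambda$ with $\sum_l|[w]_l|<\infty$. By (\ref{eq:haar}),
$K=\sup_nh(n)/Q_n(1)$ is finite.

Let $\widetilde Q_n$ be defined by (\ref{eq:szego}) from the sequence
$(|\eps_n|)$. Then $|[Q_n]_l|\leq[\widetilde Q_n]_l$, and the latter increases
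with $n$. Hence $r_l=\sup_n|[Q_n]_l|$ satisfies
$\sum_lr_l\leq\prod_n(1+|\eps_n|)<\infty$. Using (\ref{eq:link}) and
$2T_jT_{|k|}=T_{|k+j|}+T_{|k-j|}$, we obtain
\begin{align*}
\norm{T_j}_{\ell^1(H)}&=\sum_nh(n)\Bigl|\int T_jP_n\,d\varpi\Bigr|\\
&\leq K\sum_lr_l\sum_{k\in\mathbb Z}\Bigl|\int T_jT_{|k|}\,d\varpi\Bigr|
\leq K\Bigl(\sum_lr_l\Bigr)\sum_{l\in\mathbb Z}|[w]_l|.
\end{align*}

{\bf (iii)} $\Rightarrow$ {\bf (i)}. The polynomials are dense in both
algebras, so $\ell^1(H)$ is isomorphic to $W$.
\end{proof}

We have not characterised amenability for all discrete commutative hypergroups.
Theorems \ref{theo:bounded} and \ref{theo:example} exhibit two separate
obstructions, unbounded weights and a maximal ideal without a bounded
approximate identity. {\it If $H$ is commutative, $h$ is bounded, and every
maximal ideal of $\ell^1(H)$ has a bounded approximate identity, must
$\ell^1(H)$ be amenable?}

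\end{document}
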